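\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{propint}[thmint]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remint}{Remark}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\pr}{\mathrm{H}^*_2(N)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[High moments of symmetric power $L$-functions]{High twisted moments and extremal values of symmetric power $L$-functions at $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the complex moments of $L(1,\sym^mf)$, twisted by $L(1/2,f)$, over the primitive forms of weight $2$ and squarefree level $N$, for every $m\geq1$. The order may be as large as $c\log N/\log\log N$ at every large level, and as large as $c\log N$ at all but $O(X^\eps)$ levels up to $X$. The same holds without twist and for natural averages. We deduce an asymptotic formula for the tails of the distribution of $L(1,\sym^mf)$ up to the threshold $\log\log N-O(1)$. For $m=1$ we pass this threshold and prove the analogue of the first conjecture of Montgomery and Vaughan. All results are unconditional.
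\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a family of $L$-functions, the values at $1$ are expected to behave like a random Euler product, even far in the tails. For quadratic characters, Montgomery \& Vaughan \cite{MV99} turned this expectation into precise conjectures, and Granville \& Soundararajan \cite{GS03} proved the first of them by computing moments of very high order. For symmetric powers of modular forms, the random product is due to Cogdell \& Michel \cite{CM04}. Royer \& Wu \cite{RW07} then weighted each form by its central value.

Let $N$ be squarefree, let $\pr$ be the set of primitive forms of weight $2$ on $\Gamma_0(N)$, and let
\[
\omega^*(f):=\frac{2\pi^2}{\varphi(N)L(1,\sym^2f)}
\]
be the harmonic weight. Write $\log_j$ for the $j$th iterated logarithm. Theorem~A of \cite{RW07} states that, for $m\in\{1,2,4\}$,
\begin{equation}\label{eq:RW}
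\sum_{f\in\pr}\omega^*(f)L\left(\tfrac12,f\right)L(1,\sym^mf)^z=M_N(z)+O\left(e^{-\delta\log N/\log_2N}\right)
\end{equation}
in the disc
\begin{equation}\label{eq:RWrange}
|z|\leq c\frac{\log N}{\log_2N\log_3N},
\end{equation}
where $M_N(z)$ is the Euler product \eqref{eq:M} below. The disc \eqref{eq:RWrange} is also that of \cite{CM04}. Later papers treat the twist by $L(1/2,f)^2$ \cite{LRW10} and the distribution of the values \cite{Lam10,Xia15,Min23}, but we know of no larger range for this family. Here we reach real parts of size $c\log N$.

We first describe the random product. Put $U_h(\theta):=\sin((h+1)\theta)/\sin\theta$. If $p\nmid N$, the Hecke eigenvalues of $f$ are $\lambda_f(p^h)=U_h(\theta_{f,p})$, and we let $\Omega_p$ be $[0,\pi]$ with the Sato--Tate measure $\frac2\pi\sin^2\theta\,d\theta$. If $p\mid N$, then $\lambda_f(p^h)=(\epsilon_{f,p}/\sqrt p)^h$ with $\epsilon_{f,p}=\pm1$, and we let $\Omega_p$ be $\{\pm1\}$ with the uniform measure. Each $f$ is thus a point of $\Omega:=\prod_p\Omega_p$. We denote by $\E_0$ the mean on $\Omega$. The Euler factors of $L(s,\sym^mf)$ are the values at $f$ of
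\[
L_p(s,\sym^m):=
\begin{cases}
\prod_{j=0}^m\left(1-e^{i(m-2j)\theta_p}p^{-s}\right)^{-1}&\text{if $p\nmid N$,}\\
\left(1-\epsilon_p^mp^{-s-m/2}\right)^{-1}&\text{if $p\mid N$.}
\end{cases}
\]
We treat three weights $w_f$ at once, each with its local densities $\rho_p$:
\[
\begin{array}{lll}
\text{(W0)}& w_f=\omega^*(f),&\rho_p=1;\\[2pt]
\text{(W1)}& w_f=\omega^*(f)L(1/2,f),&\rho_p=L_p(1/2,\sym^1);\\[2pt]
\text{(W2)}& w_f=\omega^*(f)L(1,\sym^2f),\quad&\rho_p=L_p(1,\sym^2).
\end{array}
\]
The weight (W0) is that of \cite{CM04}. The weights (W1) and (W2) are those of \cite{RW07}, and (W2) is constant on $\pr$. The main term is
\begin{equation}\label{eq:M}
M_N(z):=\prod_p\E_0\left[\rho_p\,L_p(1,\sym^m)^z\right].
\end{equation}

\subsection{Twisted moments}
Throughout,
\begin{equation}\label{eq:KZR}
K:=\frac{\log N}{\log_2N},\qquad Z:=|z|+3,\qquad R:=|\Re z|+3.
\end{equation}

\begin{thmint}\label{thm:A}
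Let $m\geq1$. There are $c,\delta>0$, depending only on $m$, such that
\[
\sum_{f\in\pr}w_fL(1,\sym^mf)^z=M_N(z)+O_m\left(M_N(\Re z)\left(Z/K\right)^{\delta K}\right)
\]
for every large squarefree $N$ and every $z\in\mathbb C$ with $Z\leq cK$.
\end{thmint}

\begin{remint}
We have $\log M_N(\Re z)\ll Z\log_2(3Z)$. The error term is therefore $O(\exp(-\delta'K\log_4N))$ for $|z|\leq c'K\log_4N/\log_3N$, which contains \eqref{eq:RW}. It is $O(N^{-\delta'\eps})$ for $|z|\leq(\log N)^{1-\eps}$.
\end{remint}

Our main result gains a further factor $\log_2N$.

\begin{thmint}\label{thm:B}
Let $m\geq1$ and $\eps>0$. There are $c,\delta>0$ and a set $\Ex$ of primitive forms, containing $O_{m,\eps}(X^\eps)$ forms of level at most $X$, with the following property. If $N$ is large and squarefree, and if
\begin{equation}\label{eq:region}
Z\log(eZ/R)\leq c\log N,
\end{equation}
then
\begin{equation}\label{eq:B}
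\sum_{f\in\pr\setminus\Ex}w_fL(1,\sym^mf)^z=M_N(z)+O_{m,\eps}\left(M_N(\Re z)e^{-\sqrt{\log N}}\right).
\end{equation}
When $Z\geq K$, the factor $e^{-\sqrt{\log N}}$ may be replaced by $\exp(-\delta RK^2/Z^2)$. The sum may be extended to the whole of $\pr$ for all but $O_{m,\eps}(X^\eps)$ levels $N\leq X$, and for every large level if $|\Re z|\leq K/(4m+12)$.
\end{thmint}

The region \eqref{eq:region} contains all $z$ with $|\Im z|\leq|\Re z|\leq\frac c3\log N$. The set $\Ex$ is defined in \S\ref{sec:zeros} by the presence of a zero near $1$. It is empty under the Grand Riemann Hypothesis.

\subsection{Extremal values}
Let $P^-(N)$ be the least prime factor of $N$. Using the unramified Euler factors, put
\begin{equation}\label{eq:AB}
\begin{aligned}
A_\pm&:=\max_\theta\,\pm U_m(\theta),\\
B_\pm&:=\lim_{x\to\infty}\Bigl(\sum_{p\leq x}\max_{\theta_p}\,\pm\log L_p(1,\sym^m)-A_\pm\log_2x\Bigr).
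\end{aligned}
\end{equation}
Thus $A_+=m+1$ and $B_+=(m+1)\gamma$. For odd $m$ we have $A_-=m+1$ and $B_-=(m+1)(\gamma-\log\zeta(2))$. Let $\Phi_N^\pm(\tau)$ be the proportion, for the weight $w_f$, of those $f\in\pr$ for which
\[
L(1,\sym^mf)^{\pm1}>e^{B_\pm}\tau^{A_\pm}.
\]
Let $\Prob$ be the product probability on $\Omega$ whose $p$th factor has density $\rho_p/\E_0\rho_p$, and let $\E$ be its mean. Let $\Psi_N^\pm(\tau)$ be the probability that $\prod_pL_p(1,\sym^m)$ satisfies the same inequality.

\begin{thmint}\label{thm:C}
Let $m\geq1$. There is $C>0$ such that, for every large squarefree $N$ with $P^-(N)\geq\log N$ and for $1\leq\tau\leq\log_2N-C$,
\[
\Phi^\pm_N(\tau)=\Psi^\pm_N(\tau)\left\{1+O_m\left(\frac{e^\tau(\log_2N-\tau)}{\log N}\right)\right\}
\quad\text{and}\quad
\log\frac2{\Psi^\pm_N(\tau)}\asymp_m\frac{e^\tau}\tau.
\]
\end{thmint}

No form is removed here. Following Liu, Royer \& Wu \cite{LiRW08} and Lamzouri \cite{Lam10}, Xiao \cite[Theorem 3]{Xia15} estimated these tails for (W0), $m\leq4$ and $\tau\leq\log_2N-\log_3N-\log_4N-C$. Taking (W1) and $C$ large in Theorem~\ref{thm:C}, we sharpen the extremal values found in \cite{RW07}.

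\begin{corint}
For such $m$ and $N$, there are $f_+,f_-\in\pr$ with
\[
L\left(\tfrac12,f_\pm\right)>0\qquad\text{and}\qquad L(1,\sym^mf_\pm)^{\pm1}>e^{B_\pm}(\log_2N-C)^{A_\pm}.
\]
\end{corint}

The analogue of the first conjecture of Montgomery \& Vaughan, formulated in \cite{LiRW08} and \cite[\S1.2]{Xia15}, predicts that the natural proportion at $\tau=\log_2N$ lies between $e^{-CK}$ and $e^{-cK}$ when $P^-(N)\gg\log N\log_2N$. The upper bound is known for $m\leq4$ \cite{LW08,Xia15}, and Theorem~\ref{thm:C} gives it for all $m$. We prove the lower bound for $m=1$.

\begin{thmint}\label{thm:E}
Let $0\leq\vartheta<\log(32/27)$. There are $c,C>0$ such that, for every large squarefree $N$ with $P^-(N)\geq C\log N$, each of the inequalities
\[
L(1,f)>\left[e^\gamma(\log_2N+\vartheta)\right]^2,\qquad L(1,f)<\left[6\pi^{-2}e^\gamma(\log_2N+\vartheta)\right]^{-2}
\]
holds for a proportion of $\pr$ lying between $e^{-CK}$ and $e^{-cK}$.
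\end{thmint}

\subsection{Limits of the range}
Let $e_n$ be the function on $\Omega$ that corresponds to the $n$th Hecke eigenvalue (see \eqref{eq:en}).

\begin{propint}\label{prop:F}
Let $N$ be large and squarefree. In (1) and (2), take the weight (W0) or (W2), a subset $\mathcal F$ of $\pr$, a real $r\geq9$ and a sign $\pm$, and put $S(x):=\sum_{f\in\mathcal F}w_fL(1,\sym^mf)^x$.
\begin{enumerate}
\item If $\frac12\leq S(x)/M_N(x)\leq2$ at $x=\pm r$ and $x=\pm2r$, then $r\ll\log N\log_2N$.
\item If $S(\pm r)\leq2M_N(\pm r)$, then $L(1,\sym^mf)^{\pm1}\leq N^{2/r}(\log r)^{O(1)}$ for all $f\in\mathcal F$.
\item For any of the three weights and any fixed $a\geq1$, there is a probability measure on $\Omega$ under which each $e_n$ with $n\leq N^a$ has mean $\E e_n$, but the moment of order $C\log N$ of $\prod_pL_p(1,\sym^m)$ is at least $e^K$ times its value under $\Prob$. Here $C$ depends only on $a$ and $m$.
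\end{enumerate}
\end{propint}

By (2), an extension of Theorem~\ref{thm:A} for these weights to real $z$ with $|z|/K\to\infty$ would give $L(1,\sym^mf)=(\log N)^{o(1)}$ for every single form. As far as we know, this is open. By (3), the order $c\log N$ in Theorem~\ref{thm:B} is, up to the value of $c$, the most that follows from positivity and from the averages of $\lambda_f(n)$ with $n\leq N^{O(1)}$. We do not settle the orders between $\log N$ and the limit $\log N\log_2N$ given by (1), nor the lower bound at exactly $\tau=\log_2N$ for $m\geq2$.

\subsection{The method and its sources}
The passage to all $m$ comes from the work of Newton \& Thorne \cite{NT21}. Removing the forms that have a zero near $1$ is done as in \cite{CM04,RW07}. Measuring the error against the real moment, and cutting the primes into ranges with separate truncations, are ideas of Granville \& Soundararajan \cite{GS03,GS06}. Dong \& Wang \cite{DW26} have recently refined them for quadratic characters. In that family the Euler factors at small primes can be kept exactly, since $\chi(p)$ takes only three values.

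Here $L_p(1,\sym^m)^z$ has infinitely many harmonics. Its Taylor expansion has to be taken to degree about $|z|/p$, and the product over $p\leq|z|$ then has length about $e^{|z|\log|z|}$. But for real $z$ this factor is a bump of width about $\sqrt{p/|z|}$. Its harmonics die beyond $\sqrt{|z|/p}$, and the length drops to $e^{O(|z|)}$. Section~\ref{sec:approx} turns this observation into pointwise inequalities, which can be summed because $w_f\geq0$.

Theorem~\ref{thm:C} is deduced by tilting and Esseen's inequality, as in the work of Mine \cite{Min23}. Theorem~\ref{thm:E} uses Soundararajan's resonance method \cite{Sou08}.

\subsection{Conventions}
We write $\LL:=\log N$ and $\ell:=\log_2N$, so that $K=\LL/\ell$, and $d(n)$ for the divisor function. We may and do assume $\eps\leq1/5$. Implied constants and the letters $c$, $C$, $\delta$ may depend on $m$ and $\eps$. The level $N$ is large in terms of all constants.

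\section{Automorphic tools}

\subsection{Zeros of the symmetric power $L$-functions}\label{sec:zeros}
A form of squarefree level has no complex multiplication. By \cite{NT21}, each $\sym^mf$ is therefore a cuspidal automorphic representation of $\mathrm{GL}_{m+1}$. Its conductor is $N^m$ and its archimedean component depends only on $m$ \cite[\S3]{CM04}. Moreover (see \cite{Tho21} and \cite[Corollary 1.2]{Tho24}),
\begin{equation}\label{eq:zfr}
L(\sigma+it,\sym^mf)\neq0\qquad\text{for }\sigma\geq1-c/\log(N(|t|+3)).
\end{equation}

\begin{lem}\label{lem:indiv}
For $f\in\pr$ we have $|\log L(1,\sym^mf)|\leq(m+1)\ell+O(1)$.
\end{lem}

\begin{proof}
Put $\sigma_1=1+1/\LL$. For $1\leq\sigma\leq\sigma_1$, the Hadamard product gives $(L'/L)(\sigma)=\sum_\varrho\Re(\sigma-\varrho)^{-1}+O(\LL)$, where $\varrho$ runs over the nontrivial zeros \cite[Theorem 5.6]{IK04}. The terms are nonnegative, and at $\sigma_1$ their sum is $O(\LL)$ by the Euler product. By \eqref{eq:zfr} we have $|\sigma_1-\varrho|\ll|\sigma-\varrho|$, so the sum is $O(\LL)$ on the whole interval. Hence $\log L(1)=\log L(\sigma_1)+O(1)$. Finally $|\log L(\sigma_1)|\leq(m+1)\log\zeta(\sigma_1)$.
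\end{proof}

In particular $\omega^*(f)=N^{-1+o(1)}$. Since $L(1/2,f)\geq0$ \cite{Guo96}, the convexity bound gives $0\leq w_f\leq N^{-3/4+o(1)}$.

For $0<\eta\leq1/16$, let $\Ex$ be the set of primitive forms $f$ of weight $2$ and any squarefree level $N$ such that $L(s,\sym^mf)$ has a zero with
\[
\Re s\geq1-4\eta,\qquad|\Im s|\leq(\log N)^{10}.
\]

\begin{lem}\label{lem:exc}
If $\eta$ is small enough in terms of $m$ and $\eps$, then $\Ex$ contains $O(X^\eps)$ forms of level at most $X$, and
\begin{equation}\label{eq:exc}
\sum_{f\in\pr\cap\Ex}w_f\ll N^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
We first check that $f\mapsto\sym^mf$ is injective. Suppose $\sym^mf\simeq\sym^mg$. Taking tensor squares, we see that the isobaric sums $\boxplus_{j=0}^m\sym^{2j}f$ and $\boxplus_{j=0}^m\sym^{2j}g$ agree at almost all primes. Their cuspidal constituents then agree \cite[Theorem 4.4]{JS81}, so $\sym^2f\simeq\sym^2g$. Hence $g$ is a twist of $f$ by a character \cite[Theorem 4.1.2]{Ram00}. A ramified twist of $f$ does not have squarefree level, so $g=f$.

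We now use \cite[Theorem 2]{KM02}. It concerns sets of $X^{O(1)}$ cuspidal representations of $\mathrm{GL}_n/\mathbb Q$, of conductor $X^{O(1)}$, which have the same archimedean component and satisfy the Ramanujan bound. For $\alpha\geq3/4$ and $T\geq2$, it bounds the total number of their zeros with $\Re s\geq\alpha$ and $|\Im s|\leq T$ by $O(T^CX^{C(1-\alpha)})$. Thus $\Ex$ contains $O((\log X)^{10C}X^{4C\eta})$ forms of level at most $X$. This proves the first claim, and the second follows since $\eps\leq1/5$.
\end{proof}

We fix such an $\eta$.

\subsection{An algebra of functions on $\Omega$}\label{sec:alg}
Let $\mathcal N$ be the set of $n\geq1$ such that $p^2\nmid n$ for all $p\mid N$. For $n\in\mathcal N$ put
\begin{equation}\label{eq:en}
e_n:=\prod_{p\mid(n,N)}\epsilon_p\prod_{p^h\|n,\ p\nmid N}U_h(\theta_p),\qquad\text{so that}\quad e_n(f)=\sqrt{(n,N)}\,\lambda_f(n).
\end{equation}
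These real functions are orthonormal for $\E_0$, and $|e_n|\leq d(n)$. For $H=\sum c_ne_n$ and $\beta\geq0$, define
\[
\|H\|_\beta:=\sum_{n\in\mathcal N}|c_n|d(n)n^\beta.
\]
Then $|H|\leq\|H\|_\beta$ and $\|HH'\|_\beta\leq\|H\|_\beta\|H'\|_\beta$. The latter follows from $\epsilon_p^2=1$, from $U_hU_k=\sum_{j\leq\min(h,k)}U_{h+k-2j}$, and from the value of this identity at $\theta=0$. Unless another index is shown, we take
\[
\beta:=\frac1{4m},\qquad\|\cdot\|:=\|\cdot\|_\beta,\qquad\kappa:=\frac\beta4,
\]
and we denote by $\A$ the Banach algebra of functions of finite norm.

Put $\psi_p:=\log L_p(1,\sym^m)$, a real function. For $p\nmid N$,
\begin{equation}\label{eq:psi}
\psi_p(\theta)=\sum_{k\geq1}\frac1{kp^k}\sum_{j=0}^m\cos(k(m-2j)\theta)=\frac{U_m(\theta)}p+O\left(\frac1{p^2}\right).
\end{equation}
For $h\geq1$ we have $2\cos h\theta=U_h-U_{h-2}$, where $U_{-1}=0$. Hence
\begin{equation}\label{eq:cos}
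\|\cos h\theta_p\|\leq(h+1)p^{\beta h}\leq p^{2h}\qquad(h\geq0),
\end{equation}
and we obtain
\begin{equation}\label{eq:normpsi}
\|\psi_p\|\ll p^{-3/4}\quad(p\nmid N),\qquad\|\psi_p\|\ll p^{-5/4}\quad(p\mid N).
\end{equation}

We have $\rho_p\asymp1$ and $\rho_p=1+O(p^{-1/2})$, so that $\E\psi_p\ll p^{-3/2}$ for all $p$. Also $1\leq M_N(0)\leq\zeta(2)$ and $M_N(z)=M_N(0)\prod_p\E e^{z\psi_p}$. For real $z$,
\begin{equation}\label{eq:Msize}
e^{-C|z|}\leq M_N(z)\leq e^{CZ\log_2(3Z)}.
\end{equation}
The lower bound is Jensen's inequality. For the upper bound, use $\psi_p\ll1/p$ when $p\leq Z$, and $\E e^{z\psi_p}=1+O(Zp^{-3/2}+Z^2p^{-2})$ when $p>Z$.

Finally, for real $x$ and $p\nmid N$,
\begin{equation}\label{eq:max}
\E e^{x\psi_p}\gg(1+|x|/p)^{-3}\max e^{x\psi_p}.
\end{equation}
Indeed $\psi_p'\ll1/p$, so $x\psi_p$ stays within $O(1)$ of its maximum on a subinterval of $[0,\pi]$ of length $(1+|x|/p)^{-1}$. The Sato--Tate measure of an interval is at least a constant times the cube of its length.

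\subsection{Trace formulas}
We use two formulas of Iwaniec, Luo \& Sarnak \cite[Corollary 2.10 and Proposition 2.13]{ILS00}. In our notation they give, for $n\in\mathcal N$ and any $\eps'>0$,
\begin{align}
\sum_{f\in\pr}\omega^*(f)e_n(f)&=\mathbf 1_{n=1}+O_{\eps'}\left(n^{1/4+\eps'}N^{-1+\eps'}\right),\label{eq:ils1}\\
\frac{12}{\varphi(N)}\sum_{f\in\pr}e_n(f)&=\frac{\mathbf 1_{n\text{ is a square}}}{\sqrt n}+O_{\eps'}\left(n^{1/6}N^{-1/3+\eps'}\right).\label{eq:ils2}
\end{align}
By linearity, \eqref{eq:ils1} implies
\begin{equation}\label{eq:harm}
\sum_{f\in\pr}\omega^*(f)H(f)=\E_0H+O_{\eps'}\left(N^{-1+\eps'}\|H\|_{1/4+\eps'}\right).
\end{equation}
Define the positive functional
\begin{equation}\label{eq:nu}
\nu(H):=\frac1{M_N(0)}\sum_{f\in\pr\setminus\Ex}w_fH(f).
\end{equation}

\begin{lem}\label{lem:transfer}
For $H\in\A$ we have $\nu(H)=\E H+O(N^{-\kappa}\|H\|)$.
\end{lem}

\begin{proof}
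It suffices to prove that
\begin{equation}\label{eq:first}
\nu(e_n)-\E e_n\ll nN^{-1/4}.
\end{equation}
Indeed, the left side is then also $O(d(n))$, by positivity and the case $n=1$. It is therefore $O(d(n)(nN^{-1/4})^\beta)$, and we sum over $n$. By \eqref{eq:exc}, we may include the forms of $\Ex$ when proving \eqref{eq:first}.

For (W0), use \eqref{eq:ils1}. For (W2) we have $M_N(0)=\zeta(2)$, and the density $\rho_p/\E_0\rho_p$ is $\sum_hU_{2h}p^{-h}$ if $p\nmid N$ and $1$ otherwise. So \eqref{eq:ils2} applies.

For (W1), this density is $\sum_hU_hp^{-h/2}$ if $p\nmid N$ and $1+\epsilon_p/p$ otherwise. Thus
\[
\E e_n=\frac1{\sqrt{n(n,N)}},\qquad M_N(0)=\sum_{h\mid N^\infty}\frac1{h^2}.
\]
The root number of $f$ is $\pm e_N(f)$, with a sign depending only on $N$. The functional equation gives $L(1/2,f)=(1\pm e_N(f))H_0(f)$, where
\[
H_0(f)=\sum_{q\geq1}\frac{\lambda_f(q)}{\sqrt q}e^{-2\pi q/\sqrt N}=\sum_{n\in\mathcal N}a_ne_n(f),\qquad
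a_n:=\sum_{h\mid N^\infty}\frac{e^{-2\pi nh^2/\sqrt N}}{h^2\sqrt{n(n,N)}}.
\]
We have $\|H_0\|_{1/4+\eps'}\ll N^{3/8+\eps'}$ and $\|e_N\|_{1/4+\eps'}\ll N^{1/4+2\eps'}$. Also $e_ne_N=e_{n^*}$ with $n^*=nN/(n,N)^2$. So \eqref{eq:harm} gives
\[
\sum_{f\in\pr}w_fe_n(f)=a_n\pm a_{n^*}+O\left(nN^{-3/8+4\eps'}\right).
\]
Here $a_{n^*}\ll(n,N)/N$. Since $\sum_h\min(h^{-2},u)\ll\sqrt u$ for $u>0$, we also have $a_n=M_N(0)\E e_n+O(N^{-1/4})$. This proves \eqref{eq:first}.
\end{proof}

\section{Approximating a short Euler product}\label{sec:approx}

Put
\[
y:=\LL^{3/\eta},\qquad b:=\kappa/56.
\]
Let $c_1>0$ be a sufficiently small constant and let $c_2:=c_1/5$. In this section $\delta$ may depend on $c_1$, but $C$ and the implied constants do not. We call $z$ \emph{admissible} in the two following cases, and we define $\Delta$ accordingly:
\[
\begin{array}{lll}
\text{(I)}&Z\leq c_1K,&\Delta:=K\log(K/Z);\\[3pt]
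\text{(II)}&Z>c_1K\text{ and }Z\log(eZ/R)\leq c_2\LL,\quad&\Delta:=RK^2/Z^2.
\end{array}
\]
In case (II) we have $\log(Z/R)\leq\ell/5$, whence $R\geq\LL^{3/4}$, and we have $\Delta\leq K/c_1$. In both cases
\begin{equation}\label{eq:adm}
Z\leq c_1\LL,\qquad Z/\log Z\leq c_1K,\qquad\LL^{2/3}\leq\Delta\leq\LL.
\end{equation}
For a finite set $\B$ of primes, put
\[
F_\B:=\exp\Bigl(z\sum_{p\in\B}\psi_p\Bigr),\qquad I_\B:=\E|F_\B|.
\]
Let $\A_\B$ consist of the elements of $\A$ that depend only on the coordinates in $\B$. The purpose of this section is to prove the following statement.

\begin{prop}\label{prop:approx}
Let $z$ be admissible and $\B=\{p: p\leq y\text{ or }p\mid N\}$. There are $P,Q,V\in\A_\B$, of norm at most $N^{\kappa/4}I_\B$, such that
\[
|F_\B-P|\leq Q\quad\text{and}\quad|F_\B|\leq V\quad\text{on }\Omega,\qquad\E Q\ll e^{-\delta\Delta}I_\B,\qquad\E V\ll I_\B.
\]
\end{prop}

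\subsection{Products of approximations}
We say that $\B$ has \emph{type} $(\Lambda,E)$ if, for each of the two functions $F=F_\B$ and $F=|F_\B|$, there are $P,Q\in\A_\B$ with
\[
|F-P|\leq Q,\qquad\E Q\leq EI_\B,\qquad\|P\|,\|Q\|\leq e^\Lambda I_\B.
\]
Passing from $F_\B$ to $|F_\B|$ replaces $z$ by $\Re z$. The proofs of Lemmas~\ref{lem:small} and~\ref{lem:middle} use only the value of $\Re z$ and the inequality $|z|\leq Z$, so we write them for $F_\B$ alone.

\begin{lem}\label{lem:product}
Let $\B$ be the disjoint union of $k$ sets $\B_j$ of types $(\Lambda_j,E_j)$, where $\sum E_j\leq1$. There are $P,Q,V\in\A_\B$, of norm at most $k3^ke^{\sum\Lambda_j}I_\B$, with
\[
|F_\B-P|\leq Q,\qquad|F_\B|\leq V,\qquad\E Q\leq e^3I_\B\sum E_j,\qquad\E V\leq e^3I_\B.
\]
\end{lem}

\begin{proof}
Let $(P_j,Q_j)$ and $(P_j',Q_j')$ be the pairs attached to $F_{\B_j}$ and $|F_{\B_j}|$. The function $V_j:=\Re P'_j+Q'_j+Q_j$ majorises both $|F_{\B_j}|$ and $|P_j|$. It satisfies $\E V_j\leq(1+3E_j)I_{\B_j}$ and $\|V_j\|\leq3e^{\Lambda_j}I_{\B_j}$. Take
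\[
P=\prod_jP_j,\qquad V=\prod_jV_j,\qquad Q=\sum_jQ_j\prod_{i\neq j}V_i.
\]
Changing one factor at a time gives $|F_\B-P|\leq Q$. The means factor by independence.
\end{proof}

\subsection{The primes up to $Z$}

\begin{lem}\label{lem:small}
Let $\B$ be a set of primes $p\leq Z$ not dividing $N$, and let $0<\alpha\leq\beta$. Put $u_p=\alpha\log p$ and
\begin{equation}\label{eq:lin}
G_p=Zu_pe^{mu_p}/p.
\end{equation}
If $|\Re z|\geq1$ and $u_p\leq1$, one may take instead
\begin{equation}\label{eq:quad}
G_p=Z^2u_p^2/(Rp).
\end{equation}
There is $C_0$, depending only on $m$, such that $\B$ has type $(3\Lambda,e^{-\alpha\Lambda/2})$ as soon as
\[
\alpha\Lambda\geq C_0\Gamma,\qquad\text{where}\quad\Gamma:=\sum_{p\in\B}\left\{\log(eZ/p)+G_p\right\}.
\]
\end{lem}

\begin{proof}
Fix $p\in\B$ and write $u=u_p$, $x=\Re z$, $F_p=e^{z\psi_p}$ and $S_p=\max_{\mathbb R}|F_p|$. Since $e^{mu}\leq p^{1/4}$, the series \eqref{eq:psi} continues $\psi_p$ to the strip $|\Im\theta|\leq u$, where $\psi_p',\psi_p''\ll e^{mu}/p$. We claim that
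\begin{equation}\label{eq:strip}
|F_p(\theta\pm iu)|\leq S_pe^{CG_p}\qquad(\theta\in\mathbb R).
\end{equation}
With \eqref{eq:lin}, this follows from the bound on $\psi_p'$. For \eqref{eq:quad}, consider $g=\log S_p-x\psi_p$. It is nonnegative on $\mathbb R$, so $g'^2\leq2g\sup|g''|$. Since $g''\ll|x|/p$ and $|x|\asymp R$, this gives $g\geq cRp\,\psi_p'^2$. By Taylor's formula,
\[
\log\frac{|F_p(\theta\pm iu)|}{S_p}\leq-cRp\,\psi'_p(\theta)^2+Zu|\psi'_p(\theta)|+\frac{CZu^2}p\leq\frac{C'Z^2u^2}{Rp},
\]
which is \eqref{eq:strip}.

The function $F_p$ is even and periodic, so $F_p(\theta)=\sum_{h\in\mathbb Z}\widehat F_p(h)\cos h\theta$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_h|\widehat F_p(h)|p^{\alpha|h|}\ll\max_{|\Im\theta|=u}\left(|F_p|+|F'_p|\right)\ll\frac Zpe^{mu}S_pe^{CG_p}.
\]
The factor $e^{mu}$ is at most $e^{mG_p}$ with \eqref{eq:lin}, and is bounded with \eqref{eq:quad}. By \eqref{eq:max} we have $S_p\ll(Z/p)^3\E|F_p|$.

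Now multiply over $p\in\B$. We get $F_\B=\sum_{\mathbf h}a(\mathbf h)\prod_p\cos h_p\theta_p$ where, with $n(\mathbf h)=\prod_pp^{|h_p|}$ and $C_0$ large,
\[
\sum_{\mathbf h}|a(\mathbf h)|n(\mathbf h)^\alpha\leq e^{C_0\Gamma/2}I_\B\leq e^{\alpha\Lambda/2}I_\B.
\]
Let $P$ be the sum of the terms with $n(\mathbf h)\leq e^\Lambda$. The other terms contribute at most the constant $Q:=e^{-\alpha\Lambda/2}I_\B$. By \eqref{eq:cos}, $\|P\|\leq e^{2\Lambda+\alpha\Lambda/2}I_\B\leq e^{3\Lambda}I_\B$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $z$ be admissible. The primes $p\leq Z$ not dividing $N$ can be split into $O(\log\ell)$ sets of types $(\Lambda_j,e^{-\delta\Delta})$, with $\sum\Lambda_j\leq11b\LL$.
\end{lem}

\begin{proof}
We use Chebyshev's bounds, and in particular $\sum_{p\leq x}\log(ex/p)\ll x/\log x$.

In case (I) a single set suffices. Take $\alpha=\beta\log(K/Z)/\ell$ and $\Lambda=b\LL$, so that $\alpha\Lambda=b\beta\Delta$. We have $e^{mu_p}\leq(K/Z)^{1/4}$. With \eqref{eq:lin},
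\[
\Gamma\ll Z+\alpha Z\ell(K/Z)^{1/4}\ll(Z/K)^{3/4}\Delta\leq c_1^{3/4}\Delta,
\]
and Lemma~\ref{lem:small} applies if $c_1$ is small.

In case (II) put
\[
v=\frac Z{c_1K}\in(1,\ell],\qquad J=\lceil2\log v\rceil,\qquad W=\frac{KR}Z=c_1v\Delta\leq K.
\]
For $0\leq j\leq J$ we have $Re^{-j}\geq\LL^{1/2}$, and therefore
\begin{equation}\label{eq:loss}
\sum_{p\leq Re^{-j}}\log\frac{eZ}p\ll(j+1)e^{-j}\frac R\ell\log\frac{eZ}R\ll c_1e^{-j/2}W.
\end{equation}
We use the following sets and parameters, where $1\leq j\leq J$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{primes}&G_p&\alpha&\Lambda&\alpha\Lambda&\sum G_p\ll\\\hline
R<p\leq Z&\eqref{eq:lin}&1/\ell&b\LL&bK&(Z/\ell)\log(eZ/R)\\
Re^{-j}<p\leq Re^{1-j}&\eqref{eq:quad}&R/(j^2Z\ell)&b\LL/j^2&bW/j^4&R/(j^4\ell)\\
p\leq Re^{-J}&\eqref{eq:quad}&R/(vZ\ell)&b\LL&bW/v&R/v^2\\\hline
\end{array}
\]
In each row $\alpha\leq1/\ell$, so $u_p\leq1$. The last column comes from the estimates
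\[
\sum\frac{\log p}p\ll\log\frac{eZ}R,\qquad\sum\frac{\log^2p}p\ll\ell,\qquad\sum\frac{\log^2p}p\ll\ell^2
\]
over the three ranges. Its entries are at most $c_1K$, $c_1W/j^4$ and $c_1W/v$ respectively.

The sums of $\log(eZ/p)$ obey the same bounds up to a constant. In the first row this sum is $O(Z/\ell)$. In the other two we use \eqref{eq:loss}, with $e^{-j/2}\ll j^{-4}$ and $e^{-J/2}\leq1/v$. Hence $\Gamma\ll c_1\alpha\Lambda$ for every set, and Lemma~\ref{lem:small} applies.

Since $J^4\ll v$, we always have $\alpha\Lambda\gg W/v=c_1\Delta$. The numbers $3\Lambda$ add up to at most $3(2+\pi^2/6)b\LL\leq11b\LL$.
\end{proof}

\subsection{The primes between $Z$ and $y$}

\begin{lem}\label{lem:middle}
If $z$ is admissible, then $\B=\{p:Z<p\leq y,\ p\nmid N\}$ has type $(b\LL,e^{-\delta\Delta})$.
\end{lem}

\begin{proof}
For $j\geq0$ put
\[
\Sigma_j=\sum_{p\in\B,\ p>Ze^j}(\psi_p-\E\psi_p),
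\]
which vanishes for $j\geq\log y$. The function $F_\B$ is a constant multiple of $e^{z\Sigma_0}$, and $\E|e^{z\Sigma_0}|\geq1$ by Jensen's inequality. So it suffices to approximate $e^{z\Sigma_0}$, with $I_\B$ replaced by $1$.

Let $D=2\lfloor b\LL/(4\log y)\rfloor\asymp K$ and $S=D/4$. Define
\[
P=\sum_{k<D}\frac{(z\Sigma_0)^k}{k!},\qquad Q=\sum_{0\leq j\leq\log y}e^{(j+2)S}\left(\frac{Z\Sigma_j}S\right)^D.
\]
The terms of $Q$ are nonnegative because $D$ is even. We have $Z|\Sigma_j-\Sigma_{j+1}|\ll Z/\log Z$. By \eqref{eq:adm}, the left side is thus at most $S$ if $c_1$ is small.

At a given point of $\Omega$, let $i$ be the least index with $Z|\Sigma_i|\leq S$. If $i=0$, then
\[
|e^{z\Sigma_0}-P|\leq\sum_{k\geq D}\frac{|Z\Sigma_0|^k}{k!}\leq e^S\left(\frac{Z\Sigma_0}S\right)^D.
\]
If $i\geq1$, then $Z|\Sigma_0|\leq(i+1)S$ and $Z|\Sigma_{i-1}|>S$, so
\[
|e^{z\Sigma_0}-P|\leq e^{(i+1)S}\leq e^{(i+1)S}\left(\frac{Z\Sigma_{i-1}}S\right)^D.
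\]
Thus $|e^{z\Sigma_0}-P|\leq Q$ everywhere. By \eqref{eq:normpsi} we have $\|Z\Sigma_j\|\leq y$, whence $\|P\|,\|Q\|\leq y^{2D}\leq e^{b\LL}$.

The summands of $\Sigma_j$ are independent, centred and $O(1/p)$. Khintchine's inequality gives
\[
\E\Sigma_j^D\leq\Bigl(CD\sum_{p>Ze^j}p^{-2}\Bigr)^{D/2}\leq\left(\frac{C'De^{-j}}{Z\log Z}\right)^{D/2}.
\]
The factor $e^{-jD/2}$ outweighs $e^{jS}=e^{jD/4}$, and we obtain
\[
\E Q\leq\left(\frac{CZ}{K\log Z}\right)^{D/2}.
\]
For small $c_1$ this is at most $(Z/K)^{D/4}$ in case (I) and at most $e^{-D}$ in case (II). Both are at most $e^{-\delta\Delta}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}
Let $\B'$ be the set of primes dividing $N$. By \eqref{eq:normpsi}, the functions $F_{\B'}$ and $|F_{\B'}|$ have norm at most $e^{CZ}$, and $I_{\B'}\geq e^{-CZ}$. By \eqref{eq:adm}, the set $\B'$ therefore has type $(b\LL,0)$.

Apply Lemma~\ref{lem:product} to $\B'$ and to the sets of Lemmas~\ref{lem:blocks} and~\ref{lem:middle}. There are $O(\log\ell)$ sets, and $\sum\Lambda_j\leq13b\LL$. So the norms are at most $N^{14b}I_\B=N^{\kappa/4}I_\B$. Since $\Delta\geq\LL^{2/3}$, the number of sets is absorbed by decreasing $\delta$.\qed

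\section{Computation of the moments}

We now fix $c_1$, taking it also at most $1/(4m+12)$. Let $z$ be admissible and let $\B$ be as in Proposition~\ref{prop:approx}.

\subsection{The primes beyond $y$}
Put
\[
G_f(s):=\log L(s,\sym^mf)-\sum_{p\in\B}\log L_p(s,\sym^mf),\qquad g_z(s):=\prod_{p\notin\B}\E L_p(s,\sym^m)^z.
\]
For $\sigma=\Re s\geq9/10$, the factors of $g_z$ are $1+O(Zp^{-\sigma-1/2}+Z^2p^{-2\sigma})$. Since $y\geq\LL^{48}$, the function $g_z$ is holomorphic and equal to $1+O(1/\LL)$ there.

\begin{lem}\label{lem:tail}
Let $Y=N^{\kappa/4}$. There is $P_\infty\in\A$, depending only on the coordinates outside $\B$, such that $\|P_\infty\|\ll Y$, $\E P_\infty=g_z(1)+O(Y^{-\eta})$, and
\[
P_\infty(f)=e^{zG_f(1)}+O(Y^{-\eta})\ll1\qquad(f\in\pr\setminus\Ex).
\]
\end{lem}

\begin{proof}
Let $f\notin\Ex$. The convexity bound and the Borel--Carath\'eodory theorem give $\log L(s,\sym^mf)\ll\LL$ for $\Re s\geq1-2\eta$ and $|\Im s|\leq2\LL^9$. The Dirichlet coefficients $l_n$ of this logarithm are bounded.

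Let $1-\eta\leq\Re s\leq2$ and $|\Im s|\leq\LL$. Since $y^\eta=\LL^3$, Perron's formula gives
\[
\sum_{n\leq y}\frac{l_n}{n^s}=\frac1{2\pi i}\int_{2\eta-i\LL^9}^{2\eta+i\LL^9}\log L(s+w,\sym^mf)\,y^w\frac{dw}w+O(\LL^{-3}).
\]
Moving the segment to $\Re w=-\eta$, we find that this equals $\log L(s,\sym^mf)+O(\ell\LL^{-2})$. The left side differs from $\sum_{p\in\B}\log L_p(s,\sym^mf)$ by $O(y^{\eta-1/2})$, the contribution of the higher prime powers and of the ramified primes beyond $y$. Hence
\begin{equation}\label{eq:Gsmall}
|G_f(s)|\leq1/\LL\qquad(1-\eta\leq\Re s\leq2,\ |\Im s|\leq\LL).
\end{equation}
In particular $e^{zG_f(s)}\ll1$ in this rectangle.

Expand $\prod_{p\notin\B}L_p(s,\sym^m)^z=\sum_nH_nn^{-s}$ with $H_n\in\A$. By \eqref{eq:cos},
\[
\sum_n\|H_n\|n^{-2}\leq\exp\Bigl(CZ\sum_{p>y}p^{-7/4}\Bigr)\ll1.
\]
So $P_\infty:=\sum_nH_nn^{-1}e^{-n/Y}$ has norm $O(Y)$, and
\[
P_\infty(f)=\frac1{2\pi i}\int_{(1)}e^{zG_f(1+w)}\Gamma(w)Y^w\,dw.
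\]
The part $|\Im w|>\LL$ contributes $O(Y/N)$. We move the rest to $\Re w=-\eta$ and obtain $e^{zG_f(1)}+O(Y^{-\eta})$. The same integral, with $g_z$ in place of $e^{zG_f}$, evaluates $\E P_\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
Write $F=F_\B$ and $I=I_\B$. We have
\[
M_N(z)=M_N(0)g_z(1)\E F,\qquad M_N(\Re z)\asymp I.
\]
Take $P$, $Q$, $V$ from Proposition~\ref{prop:approx}. Since $\Delta\leq\LL$, any fixed negative power of $N$ is $O(e^{-\delta\Delta})$ for small $\delta$. So Lemma~\ref{lem:transfer} gives $\nu(V)\ll I$ and $\nu(Q)\ll e^{-\delta\Delta}I$.

For $f\notin\Ex$, Lemma~\ref{lem:tail} gives
\[
L(1,\sym^mf)^z=F(f)e^{zG_f(1)}=P(f)P_\infty(f)+O\left(Q(f)+Y^{-\eta}V(f)\right).
\]
We sum this against the nonnegative weights $w_f$. As $\|PP_\infty\|\ll N^{\kappa/2}I$, Lemma~\ref{lem:transfer} and independence give
\[
\nu(PP_\infty)=\E P\cdot\E P_\infty+O(N^{-\kappa/2}I)=g_z(1)\E F+O(e^{-\delta\Delta}I).
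\]
We have shown that, for every admissible $z$,
\begin{equation}\label{eq:master}
\sum_{f\in\pr\setminus\Ex}w_fL(1,\sym^mf)^z=M_N(z)+O\left(e^{-\delta\Delta}M_N(\Re z)\right).
\end{equation}

If $|\Re z|\leq K/(4m+12)$, then by Lemma~\ref{lem:indiv}, \eqref{eq:exc} and \eqref{eq:Msize} the forms of $\Ex$ contribute
\[
\ll N^{-1/2}e^{(m+3)\ell|\Re z|}M_N(\Re z)\leq N^{-1/4}M_N(\Re z).
\]
They may then be included in \eqref{eq:master}. Case (I), with $\eps=1/5$, gives Theorem~\ref{thm:A}.

With $c=c_2$, every $z$ satisfying \eqref{eq:region} is admissible, and it is in case (II) if $Z\geq K$. So Theorem~\ref{thm:B} follows from \eqref{eq:master}, \eqref{eq:adm} and Lemma~\ref{lem:exc}.\qed

\section{Distribution of the extremal values}

\subsection{The tilted model}\label{sec:tilt}
Fix a sign and put $\xi_p=\pm\psi_p$ and $\xi=\sum_p\xi_p$. The series converges almost surely. For $r\geq0$, let $\Prob_r$ be the probability with density proportional to $e^{r\xi}$ with respect to $\Prob$. It is again a product measure. Let $\E_r$ be its mean, and let $v(r)$ and $\sigma(r)^2$ be the mean and variance of $\xi$ under it. These are the first two derivatives of $\log M_N(\pm r)$.

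If $p\leq r$ and $p\nmid N$, then \eqref{eq:max} gives
\begin{equation}\label{eq:localtail}
\Prob_r\left(r(\max\xi_p-\xi_p)>u\right)\ll(r/p)^3e^{-u}\qquad(u\geq0).
\end{equation}
If $p>C(r+3)$ and $p\nmid N$, the density of $\theta_p$ under $\Prob_r$ is $\asymp1$ with respect to the Sato--Tate measure. By \eqref{eq:psi}, the variance of $\xi_p$ is then $\asymp p^{-2}$. Since $N$ has $O(K)$ prime factors, we also have
\begin{equation}\label{eq:primes}
\sum_{p>x,\ p\nmid N}\frac1{p^2}\gg\frac1{x\log x}
\end{equation}
for $x\geq\LL/2$, and for all $x\geq2$ if $P^-(N)\geq\LL$.

\begin{lem}\label{lem:model}
Suppose $P^-(N)\geq\LL$. Under $\Prob$, the variable $\xi$ has a density which is $O(1)$. For $3\leq r\leq\LL/2$,
\[
v(r)=A_\pm\log_2r+B_\pm+O(1/\log r),\qquad\sigma(r)^2\asymp1/(r\log r).
\]
If moreover $r$ exceeds a suitable constant, the density of $\xi$ under $\Prob_r$ is $\ll1/\sigma(r)$ everywhere and $\gg1/\sigma(r)$ on $[v(r),v(r)+\sigma(r)]$.
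\end{lem}

\begin{proof}
For $p\leq r$ and $1\leq k\leq3$, the bound \eqref{eq:localtail} gives
\[
\E_r(\max\xi_p-\xi_p)^k\ll r^{-k}\log^k(er/p),
\]
and $\sum_{p\leq r}\log^k(er/p)\ll r/\log r$. For $p>r$ we have $\xi_p\ll1/p$ and $\E_r\xi_p\ll p^{-3/2}+rp^{-2}$. With Mertens' theorem, these estimates give the formula for $v(r)$, the upper bound for $\sigma(r)$, and
\[
\sum_p\E_r|\xi_p-\E_r\xi_p|^3\ll\frac1{r^2\log r}.
\]
The lower bound for $\sigma(r)$ follows from \eqref{eq:primes}. By Lyapunov's theorem, $(\xi-v(r))/\sigma(r)$ tends in law to a standard Gaussian as $r\to\infty$, uniformly in $N$.

Now let $r\geq0$, $t\in\mathbb R$ and $x=r+|t|+3$. Let $\xi_p'$ be an independent copy of $\xi_p$. For $p>Cx$ with $p\nmid N$ we have
\[
|\E_re^{it\xi_p}|^2=\E_r\cos(t(\xi_p-\xi'_p))\leq1-ct^2/p^2.
\]
By \eqref{eq:primes}, $|\E_re^{it\xi}|\leq\exp(-ct^2/(x\log x))$. For $r=0$ this is integrable, which proves the first claim. For large $r$ and $t=u/\sigma(r)$, it is at most $\exp(-c\min(u^2,|u|^{1/2}))$. By Fourier inversion and dominated convergence, the density of $(\xi-v(r))/\sigma(r)$ tends uniformly to the Gaussian density.
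\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Put $h=\ell-\tau\geq C$ and $v=A_\pm\log\tau+B_\pm$. Suppose first that $\tau$ is at least a large constant $\tau_0$. By Lemma~\ref{lem:model} and continuity, there is $r\asymp e^\tau=\LL e^{-h}$ with $v(r)=v$. Write $\sigma=\sigma(r)$ and $\phi(u)=e^{-r(u-v)}\mathbf 1_{u>v}$. Then
\begin{equation}\label{eq:Psi}
\Psi_N^\pm(\tau)=\frac{M_N(\pm r)}{M_N(0)}e^{-rv}\,\E_r\phi(\xi),\qquad\E_r\phi(\xi)\asymp\frac1{r\sigma},
\end{equation}
the last estimate by Lemma~\ref{lem:model}. Moreover
\[
rv-\log\frac{M_N(\pm r)}{M_N(0)}=\int_0^rx\sigma(x)^2\,dx\asymp\frac r{\log r}.
\]
This gives the size of $\Psi_N^\pm(\tau)$.

Give each $f\in\pr\setminus\Ex$ a probability proportional to $w_fL(1,\sym^mf)^{\pm r}$, and let $\xi^*$ be the random variable $\pm\log L(1,\sym^mf)$. Put $T=c_2\LL/(4h)$. For $z=\pm(r+it)$ with $|t|\leq T$, we have $Z\leq2T$ and $\log(eZ/R)\leq2h$ if $C$ is large. So \eqref{eq:B} applies, and the characteristic functions of $\xi^*$ and of $\xi$ under $\Prob_r$ differ by $O(e^{-\sqrt\LL})$ on $[-T,T]$. They also differ by $O(\ell|t|)$, because both first absolute moments are $O(\ell)$.

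By Esseen's inequality, the two distribution functions differ by
\[
\ll\int_0^T\min\left(\ell t,e^{-\sqrt\LL}\right)\frac{dt}t+\frac1{\sigma T}\ll\frac1{\sigma T}.
\]
The function $\phi$ has total variation $2$. Hence the mean of $\phi(\xi^*)$ is $\E_r\phi(\xi)\{1+O(r/T)\}$. We undo the tilt by \eqref{eq:B} at $z=\pm r$ and compare with \eqref{eq:Psi}. Using also \eqref{eq:exc} and $\nu(1)=1+O(N^{-\kappa})$, we get
\[
\Phi_N^\pm(\tau)=\Psi_N^\pm(\tau)\{1+O(r/T)\}+O(N^{-1/2}).
\]
Here $r/T\asymp he^\tau/\LL$. The last term is negligible because $\Psi_N^\pm(\tau)\geq e^{-O(K)}$.

If $1\leq\tau\leq\tau_0$, we take $r=0$ and $T=c_2K/4$. Esseen's inequality then gives $\Phi_N^\pm(\tau)-\Psi_N^\pm(\tau)\ll1/K$. This suffices, since $\Psi_N^\pm(\tau)\geq\Psi_N^\pm(\tau_0)\gg1$.\qed

\subsection{Proof of Theorem~\ref{thm:E}}
Here $m=1$, and constants may depend on $\vartheta$. The upper bounds follow from Theorem~\ref{thm:C} for (W2), by monotonicity in $\tau$. By Lemma~\ref{lem:indiv}, it suffices to prove the lower bounds for the weight (W0).

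For $0<u<1$, define $q\in(0,1)$ by $u=2q/(1+q^2)$. Put
\[
a_u(h):=\sqrt{\frac{(1-q^2)^3}{1+q^2}}\,(h+1)(\pm q)^h,\qquad\Res_u(\theta):=\sum_{h\geq0}a_u(h)U_h(\theta).
\]
Summing the series and using $2\cos\theta\,U_h=U_{h+1}+U_{h-1}$, we find
\begin{gather*}
\E_0\Res_u^2=1,\qquad\E_0[\Res_u^2\cos\theta]=\sum_ha_u(h)a_u(h+1)=\pm u,\\
k(u):=\sum_hh\,a_u(h)^2=\frac3{2\sqrt{1-u^2}}-1-\frac{\sqrt{1-u^2}}2,
\end{gather*}
and also
\begin{equation}\label{eq:resbounds}
\sum_hh^2a_u(h)^2\ll(1-u)^{-1},\qquad\sum_h(h+1)|a_u(h)|\ll(1-u)^{-3/2}.
\end{equation}
The function
\[
t(u):=\frac2{k'(u)}=\frac{4(1-u^2)^{3/2}}{u(4-u^2)}
\]
decreases from $\infty$ to $0$. Its inverse $u(t)$ satisfies $1-u(t)\asymp t^{2/3}$ for bounded $t$. By Fubini's theorem,
\begin{equation}\label{eq:integrals}
\begin{aligned}
\int_0^\infty k(u(t))\,dt&=\int_0^1t(u)k'(u)\,du=2,\\
\int_0^\infty\left(u(t)-\mathbf 1_{t\leq1}\right)\frac{dt}t&=\int_0^1\log t(u)\,du=\log\frac{32}{27}.
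\end{aligned}
\end{equation}
The last equality uses $\int_0^1\log(1-u^2)\,du=2\log2-2$ and $\int_0^1\log(4-u^2)\,du=3\log3-2$. We can therefore fix a small $\iota>0$ and a large $T$ such that
\[
\vartheta':=\log(1-\iota)+\log T-\int_0^T(1-u(t))\frac{dt}t>\vartheta.
\]

Assume $P^-(N)\geq T\LL$. Put $x=(1-\iota)\LL$ and $u_p=u(p/x)$, and define
\[
\Res:=\prod_{p\leq Tx}\Res_{u_p}(\theta_p)=\sum_na(n)e_n,\qquad\Res^\flat:=\sum_{n\leq N^{2-\iota}}a(n)e_n.
\]
The numbers $a(n)^2$ form a probability under which the exponents of the primes in $n$ are independent. By \eqref{eq:integrals} and the prime number theorem, $\log n$ has mean $\sum k(u_p)\log p\leq(2+o(1))x$. By \eqref{eq:resbounds}, its variance is $\ll\sum(x/p)^{2/3}\log^2p\ll\LL\ell$. Chebyshev's inequality and \eqref{eq:resbounds} give
\begin{equation}\label{eq:trunc}
\E_0(\Res-\Res^\flat)^2\ll\frac\ell\LL,\qquad|\Res^\flat|\leq\sum_n|a(n)|d(n)\leq\prod_{p\leq Tx}\frac{CTx}p\leq e^{O(K)}.
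\end{equation}

Let $\xi_\B=\sum_{p\in\B}\xi_p$, with $\B$ as in Proposition~\ref{prop:approx}. Then $\xi_\B\ll\ell$. For $p\nmid N$ we have $\psi_p=-\log(1-2p^{-1}\cos\theta_p+p^{-2})$, so that
\[
\max\xi_p-\xi_p=\left(2p^{-1}+O(p^{-2})\right)(1\mp\cos\theta_p).
\]
The primes $p>Tx$ contribute $O(x^{-1/2})$ to $\E_0[\Res^2\xi_\B]$. The prime number theorem now gives
\begin{align*}
\E_0[\Res^2\xi_\B]&=\sum_{p\leq Tx}\left(\max\xi_p-\frac{2(1-u_p)}p\right)+O(x^{-1/2})\\
&=2\log\ell+B_\pm+\frac{2\vartheta'+o(1)}\ell.
\end{align*}
Put $v=2\log(\ell+\vartheta)+B_\pm$ and $H=(\Res^\flat)^2(\xi_\B-v-1/\LL)$. Since $\vartheta'>\vartheta$, the first bound in \eqref{eq:trunc} and the Cauchy--Schwarz inequality give $\E_0H\gg1/\ell$.

Take $\eps'=\iota/20$. We have $\|\xi_\B\|_{1/4+\eps'}\leq\LL^{O(1)}$, so
\[
\|H\|_{1/4+\eps'}\leq N^{2(2-\iota)(1/4+\eps')+o(1)}\leq N^{1-\iota/4}.
\]
By \eqref{eq:harm}, \eqref{eq:exc} and the bound $|H|\leq e^{O(K)}$, it follows that
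\[
\sum_{f\in\pr\setminus\Ex}\omega^*(f)H(f)\gg1/\ell.
\]
The forms $f\notin\Ex$ with $H(f)>0$ therefore have total weight at least $e^{-O(K)}$. By \eqref{eq:Gsmall}, each of them satisfies $\pm\log L(1,f)>v$, which is the required inequality.\qed

\section{Obstructions to a longer range}

We prove Proposition~\ref{prop:F}. For (W0) and (W2) we have $w_f\geq N^{-2}$. Point (2) follows on keeping one term of $S(\pm r)$ and using \eqref{eq:Msize}.

For point (1), the same lower bound gives $S(\pm2r)\leq N^2S(\pm r)^2$. Hence $M_N(\pm2r)\leq8N^2M_N(\pm r)^2$. We may assume $r\geq\LL$. By \eqref{eq:primes} we have $\sigma(x)^2\gg1/(x\log x)$ for $x\geq r$, so
\[
\log\frac{M_N(\pm2r)M_N(0)}{M_N(\pm r)^2}=\int_0^{2r}\min(x,2r-x)\sigma(x)^2\,dx\gg\frac r{\log r}.
\]
Thus $r/\log r\ll\LL$, which gives $r\ll\LL\ell$.

For point (3) we use the classical link between linear codes and limited independence. Choose $k=\lceil10aK\rceil$ primes not dividing $N$ in an interval $(\LL,C_1\LL]$, where $C_1$ depends on $a$. Fix a small $\theta_0>0$. For each of these primes, choose $\chi_p\colon\Omega_p\to\{\pm1\}$ with $\E\chi_p=0$ and with $\chi_p=1$ outside $[\theta_0,\pi-\theta_0]$.

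By the Gilbert--Varshamov bound, there is a subspace $\mathcal C$ of $\mathbb F_2^k$, of dimension at least $k/2$, whose nonzero vectors have more than $k/10$ nonzero coordinates. The function
\[
\Theta:=\sum_{\mathbf c\in\mathcal C}\prod_p\chi_p^{c_p}
\]
takes only the values $0$ and $\#\mathcal C$, and $\E\Theta=1$. An integer $n\leq N^a$ has at most $aK\leq k/10$ prime factors above $\LL$. So each nonzero $\mathbf c$ involves a prime not dividing $n$, and $\E[\Theta e_n]=\E e_n$.

Take the sign $+$ and $r=C\LL$. Where $\chi_p=-1$ we have $\max\psi_p-\psi_p\gg1/p$. So \eqref{eq:localtail} gives $\Prob_r(\chi_p=1)\geq9/10$ if $C$ is large. Therefore
\[
\frac{\E[\Theta e^{r\xi}]}{\E e^{r\xi}}=\E_r\Theta\geq2^{k/2}(9/10)^k\geq e^K,
\]
and the measure $\Theta\,d\Prob$ has the required properties.\qed

\section{Index of notation}

\[
\begin{array}{|l|l||l|l|}
\hline
U_h,\ \Omega,\ \E_0,\ w_f,\ \rho_p&\S1&\Ex,\ \eta&\S\ref{sec:zeros}\\
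M_N(z)&\eqref{eq:M}&e_n,\ \A,\ \|\cdot\|,\ \beta,\ \kappa,\ \psi_p&\S\ref{sec:alg}\\
K,\ Z,\ R&\eqref{eq:KZR}&\nu&\eqref{eq:nu}\\
A_\pm,\ B_\pm,\ \Phi_N^\pm,\ \Psi_N^\pm,\ \Prob,\ \E&\S1.2&y,\ b,\ c_1,\ c_2,\ \Delta,\ F_\B,\ I_\B&\S\ref{sec:approx}\\
\LL,\ \ell&\S1.5&\xi,\ \Prob_r,\ v(r),\ \sigma(r)&\S\ref{sec:tilt}\\
\hline
\end{array}
\]

\end{document}
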